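# Markov cubature at every time step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filipović, Larsson and Pulido proved that a polynomial process has a finite-state Markov chain with the same conditional moments up to degree $n$, provided three hypotheses hold and the time step is large enough. We prove existence at every time step for a class containing all polynomial processes on compact sets and all mean-reverting affine jump-diffusions with finite moments. No nondegeneracy is assumed, and under a weak spectral condition the number of states is polynomial in the inverse step. Without that condition, we determine exactly which steps admit chains of all degrees. For arbitrary polynomial processes we remove the rank hypothesis from the large-step theorem. Counterexamples show that small steps need a structural hypothesis, and that ours is necessary for mean-reverting scalar diffusions.

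## 1. Setting and previous results

We use the setting of [FLP]. Let $X$ be a càdlàg Markov process on $E\subseteq\mathbb R^d$. Let $\mathrm{Pol}_n$ be the space of restrictions to $E$ of polynomials of degree at most $n$, and let $\mathrm{Pol}=\bigcup_n\mathrm{Pol}_n$. Fix a Euclidean norm $\|\cdot\|$ on each $\mathrm{Pol}_n$.

We assume that $X$ is *polynomial*: there is a linear operator $G$ preserving each $\mathrm{Pol}_n$ such that $p(X_t)-\int_0^tGp(X_s)\,ds$ is a local martingale for every $p\in\mathrm{Pol}$ and every starting point. Then all moments are locally bounded in time, and by [FLP, Lemma 2.5],
$$\mathbb E_x[p(X_t)]=P_tp(x),\qquad P_t=e^{tG}.$$
On $\mathrm{Pol}$ we also use $P_t$ for $t<0$.

An **$(n,\Delta)$-rule** is a nonempty finite set $S\subseteq E$ with a stochastic matrix $Q$ such that
$$\sum_{y\in S}Q(x,y)p(y)=P_\Delta p(x)\qquad(x\in S,\ p\in\mathrm{Pol}_n).$$
By iteration, this is the same as an $n$-Markov cubature rule on $\Delta\mathbb N$ in the sense of [FLP].

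The best general existence result I know is [FLP, Theorem 5.2]. It gives an $(n,\Delta)$-rule **for sufficiently large $\Delta$** under three hypotheses.

- **(H2)$_n$** On $\mathrm{Pol}_n$, zero is an algebraically simple eigenvalue of $G$, and all other eigenvalues have negative real part. Equivalently, $P_tp$ converges to a constant $\mu(p)$ for each $p\in\mathrm{Pol}_n$.
- **(H3)$_n$** On $\mathrm{Pol}_n$, we have $\mu=\sum_{i=1}^M w_i\delta_{x_i}$ with $x_i\in E$ and $w_i>0$.
- **(Rank)** No nonzero element of $\mathrm{Pol}_n$ vanishes at all these $x_i$.

The variant in [FLP, Remark 5.4] also requires full rank and large steps. Continuous-time rules are characterized in [FLP, Theorem 3.2], but the same paper shows that diffusions have no nontrivial ones when $n\ge4$. Its computations with small steps therefore use only approximate rules.

Related work treats low degrees, a given grid, or infinite state spaces. Rouwenhorst's chain matches two conditional moments of a stationary scalar autoregression [KS]. Farmer and Toda [FT] match moments on a given grid when the target moments lie in the corresponding convex hull. Cosentino, Oberhauser and Abate [COA] match two local moments, exactly or approximately, on infinite lattices.

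## 2. New results

For $V\in\mathrm{Pol}$, put $\Gamma_j(x)=G[(V-V(x))^j](x)$.

**Definition.** The process $X$ is *tame* if $E$ is closed and there are $V\in\mathrm{Pol}$, constants $b,c,C_j>0$ and $\gamma\in(0,1)$ such that, on $E$,
$$V(x)\ge1+|x|,\qquad GV\le b-cV,\qquad |\Gamma_j|\le C_jV^{\gamma j}\quad(j\ge2).\tag{1}$$

**Every polynomial process on a compact set is tame:** take $V$ constant.

Call a complex-valued polynomial $f$ on $E$ *peripheral* if $Gf=i\omega f$ for a real $\omega$. Call it *$\Delta$-irrational* if also $\omega\Delta\notin2\pi\mathbb Q$. Consider the following condition.

> **C$(n,\Delta)$.** There is $x_0\in E$ such that $P_\Delta|f|^2(x_0)=0$ for every $\Delta$-irrational $f$ of degree at most $n$.

**Theorem 1 (every step).** Let $X$ be tame.

**(a)** If C$(n,\Delta)$ holds, an $(n,\Delta)$-rule exists. If a $(2n,\Delta)$-rule exists, C$(n,\Delta)$ holds. Hence rules of all degrees exist at step $\Delta$ if and only if C$(n,\Delta)$ holds for all $n$.

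**(b)** Suppose $G$ has no nonzero purely imaginary eigenvalue on $\mathrm{Pol}_n$, as is the case under (H2)$_n$. Then an $(n,\Delta)$-rule exists for **every** $\Delta>0$. For $\Delta\le1$ it can be chosen with at most $C\Delta^{-C}$ states, where $C$ depends only on $X$ and $n$.

**(c)** Suppose (H2) holds in every degree. Then, for all $n$ and $\Delta$, any finite subset of
$$E_\infty=\{x\in E:\ q(x)=0\text{ whenever }q\in\mathrm{Pol},\ \mu(q^2)=0\}$$
is contained in the state space of an $(n,\Delta)$-rule. We have $E_\infty=E$ if (H3) and (Rank) hold in every degree, or if the law of $X_1$ has a nonzero absolutely continuous part for every starting point.

An *affine jump-diffusion with finite moments* has generator
$$Gp=\tfrac12\operatorname{tr}(a\nabla^2p)+(\beta+Bx)\cdot\nabla p+\int\big(p(x+\xi)-p(x)-\xi\cdot\nabla p(x)\big)K(x,d\xi),$$
where $a(x)$ and all moments of $K(x,\cdot)$ of order at least two are finite and affine in $x$. Examples include Ornstein–Uhlenbeck, Cox–Ingersoll–Ross and Wishart processes.

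**Corollary 2.** Let $X$ be such a process on a closed set. If all eigenvalues of $B$ have negative real part, then $X$ is tame and satisfies (H2) in every degree. It therefore has rules of every degree at every step.

Conversely, suppose a $(2,\Delta)$-rule exists and $X_\Delta$ has nonsingular covariance for every starting point. Then all eigenvalues of $B$ have negative real part.

The next theorem does not assume tameness.

**Theorem 3 (large steps).** Under (H2)$_n$, the following are equivalent:

1. (H3)$_n$ holds.
2. An $(n,\Delta)$-rule exists for some $\Delta>0$.
3. An $(n,\Delta)$-rule exists for all sufficiently large $\Delta$.

If $E$ is closed and $n$ is even, all three follow from (H2)$_n$ alone.

**Theorem 4 (sharpness).**

**(a)** Let $E$ be a closed interval and $Gp=\frac12ap''+\kappa(\bar x-x)p'$. Assume $\kappa>0$, $\bar x\in\operatorname{int}E$, $\deg a\le2$, and $a>0$ on $\operatorname{int}E$. For each $n\ge3$, the following are equivalent:

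1. $E$ is bounded or $\deg a\le1$.
2. $X$ is tame.
3. An $(n,\Delta)$-rule exists for every $\Delta>0$.
4. Such rules exist along a sequence $\Delta\to0$.

**(b)** There is a polynomial process satisfying (H2) in every degree that has no $(3,\Delta)$-rule for any $\Delta<\log2$.

**(c)** For $dX=-X\,dt+\sqrt2\,dW$, every $(4,\Delta)$-rule has at least $\log(4/3)/\Delta$ states.

Thus tameness cannot be dropped from Theorem 1(b), and polynomial growth of the state space cannot be avoided. I do not determine the optimal exponent, or classify small steps for all non-tame processes.

The proof of Theorem 1 compares two quantities on the set $\{V\le r\}$. The probability of leaving this set in one step is smaller than every power of $1/r$. The transition laws, on the other hand, can degenerate only at a polynomial rate in $r$. The escaping mass can therefore be moved back inside without changing the moments.

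## 3. Three estimates

In Sections 3–5, $X$ is tame. Fix $n$ and $\tau\ge1$, and let $0<\Delta\le\tau$. Constants may change from line to line. They may depend on $X,V,n,\tau$ and on the functional $\theta$ chosen in Section 4. Unless stated, they do not otherwise depend on $\Delta$.

**Lemma 5.** For every integer $k\ge1$,
$$P_tV^k\le e^{-ct/2}V^k+C_k\qquad(t\ge0).\tag{2}$$
If $r\ge2b/c$ and $V(x)\le r$, then
$$\mathbb P_x\big(V(X_\Delta)>r\big)\le C_k(\Delta r^{1-\gamma})^{-2k}.\tag{3}$$

*Proof.* For a univariate polynomial $\varphi$, Taylor's formula and $G1=0$ give
$$G[\varphi(V)]=\sum_{j\ge1}\varphi^{(j)}(V)\,\Gamma_j/j!,\qquad\Gamma_1=GV.\tag{4}$$
Take $\varphi(v)=v^k$. The terms with $j\ge2$ are $O(V^{k-2(1-\gamma)})$, so $GV^k\le C-\frac c2V^k$. Since $\frac d{dt}P_t=P_tG$, this gives (2).

Now put $A_t=V(x)+\int_0^tGV(X_s)\,ds$ and $M_t=V(X_t)-A_t$. Expand $(V(X_t)-A_t)^{2k}$ and integrate by parts, using that $A$ is continuous and of finite variation. By (4),
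$$M_t^{2k}-\int_0^t\sum_{j=2}^{2k}\binom{2k}{j}M_s^{2k-j}\Gamma_j(X_s)\,ds$$
is a local martingale. By (1), the integrand is at most $C(M_s^{2k}+V(X_s)^{2k\gamma})$. By (2) and Jensen's inequality, $\mathbb E_xV(X_s)^{2k\gamma}\le Cr^{2k\gamma}$. Localization, Fatou's lemma and Gronwall's lemma give
$$\|M_t\|_{L^{2k}}\le C_kr^\gamma\qquad(t\le\tau).$$
Since $A'\le b-cA-cM$ and $b/c\le r/2$,
$$V(X_\Delta)\le r-\tfrac12(1-e^{-c\Delta})r+|M_\Delta|+c\int_0^\Delta|M_s|\,ds.$$
Markov's inequality proves (3). ∎

The next lemma is the key step. It transfers nondegeneracy from large times back to time $\Delta$.

**Lemma 6.** There are constants $C,m$ such that, for all $x\in E$, $p\in\mathrm{Pol}_n$ and $s\ge0$,
$$P_{\Delta+s}\big[(P_{-s}p)^2\big](x)\le C\Delta^{-m}e^{Cs}\,P_\Delta[p^2](x).$$

*Proof.* Put $q=P_\Delta p$ and $F(t)=P_t[(P_{-t}q)^2](x)$. For $0\le u\le t$, Jensen's inequality gives $P_{t-u}[(P_{-t}q)^2]\ge(P_{-u}q)^2$. Hence $F$ is nonnegative and nondecreasing on $[0,\infty)$.

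Let $\mathcal W$ be the span of all products of one matrix entry of $e^{tG}|_{\mathrm{Pol}_{2n}}$ and two matrix entries of $e^{-tG}|_{\mathrm{Pol}_n}$. This is a finite-dimensional space of exponential polynomials in $t$. It contains $F$ and does not depend on $x$, $p$ or $\Delta$.

By analyticity and finite dimension, there is $m$ such that $\|H\|_{\mathcal W}=\max_{0\le j\le m}|H^{(j)}(0)|$ is a norm on $\mathcal W$. Let $0<h\le1$. By rescaling, the degree-$m$ Taylor polynomial of $H$ has supremum norm at least $C^{-1}h^m\|H\|_{\mathcal W}$ on $[0,h]$. The remainder there is at most $Ch^{m+1}\|H\|_{\mathcal W}$. Therefore
$$\|H\|_{\mathcal W}\le Ch^{-m}\sup_{[0,h]}|H|$$
for all small $h$. After increasing $C$, this holds for all $h\le\tau$.

By monotonicity, $\|F\|_{\mathcal W}\le C\Delta^{-m}F(\Delta)$. Finally, $F(\Delta+s)\le Ce^{Cs}\|F\|_{\mathcal W}$. ∎

The third estimate is the classical fourth-moment argument of Paley–Zygmund type. Moment comparisons of this kind are applied to random cubature in [HOL].

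**Lemma 7.** Let $\nu$ be a probability measure and let $g\in L^4(\nu)$ satisfy $\|g\|_4\le\Lambda\|g\|_2$. If $g\ge0$ outside a set of measure at most $1/(16\Lambda^4)$, then
$$\int g\,d\nu\ge\frac{\|g\|_2}{2\Lambda^2}.$$

*Proof.* Hölder's inequality gives $\|g\|_2^3\le\|g\|_1\|g\|_4^2$, so $\|g\|_1\ge\Lambda^{-2}\|g\|_2$. Cauchy–Schwarz gives $\int g^-d\nu\le\|g\|_2/(4\Lambda^2)$. Now use $\int g=\|g\|_1-2\int g^-$. ∎

## 4. Choosing where the states lie

The process may be degenerate, non-ergodic or almost periodic. This section finds a part of $E$ on which Lemma 6 gives uniform bounds. The spectral splitting used is the finite-dimensional Jacobs–de Leeuw–Glicksberg decomposition.

By (2), $P_tp(x)$ is bounded in $t\ge0$ for each $p$ and $x$. Point evaluations span the dual of $\mathrm{Pol}_k$, so $(P_t)_{t\ge0}$ is bounded on each $\mathrm{Pol}_k$. All eigenvalues of $G$ thus have nonpositive real part, and those on the imaginary axis are semisimple.

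Let $\Pi$ be the spectral projection on $\mathrm{Pol}$ for the eigenvalues on the imaginary axis. It commutes with $P_t$, and each $\Pi p$ is a sum of peripheral polynomials. On each $\mathrm{Pol}_k$, the operator $P_t(1-\Pi)$ decays exponentially. Dirichlet's approximation theorem and a diagonal argument give times $t_j\to\infty$ with
$$P_{t_j}p\to\Pi p\qquad(p\in\mathrm{Pol}).$$
In particular, $\Pi V^k\le C_k$ on $E$.

A *moment functional* is a functional on $\mathrm{Pol}$ given by a probability measure on $E$ with all moments finite. We do not need this measure to be unique. Since $E$ is closed, tightness and uniform integrability show that a pointwise limit of a sequence of moment functionals is a moment functional.

Call a moment functional $\theta$ a *phase* if $\theta\Pi=\theta$. Phases have the following properties.

- For each $x\in E$, the functional $\delta_x\Pi=\lim_j\delta_xP_{t_j}$ is a phase.
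- Every phase satisfies $\theta(V^k)\le C_k$. Hence the set of phases is sequentially compact under pointwise convergence.
- If $\theta$ is a phase, so is $\theta P_t=\lim_j\theta P_{t+t_j}$, for every real $t$.

Call a phase *admissible* if

1. $\theta(|f|^2)=|\theta(f)|^2$ for every peripheral $f$, and
2. $\theta(f)=0$ for every $\Delta$-irrational $f$ of degree at most $n$.

**Lemma 8.** The set of admissible phases is sequentially compact and invariant under $\theta\mapsto\theta P_t$ for all real $t$. Under C$(n,\Delta)$ it is nonempty.

*Proof.* Both conditions pass to limits, which gives compactness.

For peripheral $f$ and $s\ge0$,
$$P_s|f|^2\ge|P_sf|^2=|f|^2.\tag{5}$$
Thus, for a phase $\theta$, the function $h(t)=\theta P_t|f|^2$ is nondecreasing on $\mathbb R$. Since $h(t+t_j)\to h(t)$, it is constant. Also $\theta P_tf=e^{i\omega t}\theta(f)$. This proves invariance.

Take $x_0$ from C$(n,\Delta)$. Let $\nu$ represent $\delta_{x_0}\Pi$, and choose $x_1\in\operatorname{supp}\nu$. For peripheral $f$, the polynomial $\Pi|f|^2-|f|^2$ is nonnegative by (5), and its $\nu$-integral is zero. It therefore vanishes at $x_1$. Since $\Pi f=f$, the phase $\delta_{x_1}\Pi$ satisfies condition 1.

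Let $f$ be $\Delta$-irrational of degree at most $n$. The function $t\mapsto P_t|f|^2(x_0)$ is analytic, nonnegative and nondecreasing on $[0,\infty)$, and it vanishes at $\Delta$. So it vanishes identically. Hence $\int|f|^2d\nu=0$ and $f(x_1)=0$. This is condition 2. ∎

Assume C$(n,\Delta)$. Choose an admissible phase $\theta$ for which the quadratic form $p\mapsto\theta(p^2)$ on $\mathrm{Pol}_n$ has the smallest possible rank $\rho$. For $t\in\mathbb R$ define
$$\theta_t=\theta P_t,\qquad |p|_t=\theta_t(p^2)^{1/2},\qquad I_t=\{p\in\mathrm{Pol}_n:|p|_t=0\},$$
$$E_t=\{x\in E:\ q(x)=0\text{ for all }q\in\mathrm{Pol}\text{ with }\theta_t(q^2)=0\}.$$
Let $\nu_t$ be a measure representing $\theta_t$. Its support lies in the closed set $E_t$.

**Lemma 9.** The following hold for all real $t$, with $C$ independent of $t$.

**(i)** For $p\in\mathrm{Pol}_n$, we have $C^{-1}\operatorname{dist}(p,I_t)\le|p|_t\le C\operatorname{dist}(p,I_t)$.

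**(ii)** If $x\in E_t$, then $\delta_x\Pi=\theta_t$.

**(iii)** If $x\in E_t$ and $s\ge0$, then $\mathbb P_x(X_s\in E_{t+s})=1$.

*Proof.* (i) Jensen's inequality gives
$$|p|_t\le|P_{-s}p|_{t+s}\qquad(s\ge0).\tag{6}$$
Since $P_{-s}$ is invertible, the rank of $|\cdot|_t^2$ on $\mathrm{Pol}_n$ is nondecreasing in $t$. The minors of order $\rho+1$ of its Gram matrix therefore vanish for $t\le0$. By analyticity they vanish for all $t$. By minimality, the rank is always $\rho$.

Every limit of a sequence of functionals $\theta_t$ is admissible, so it has rank at least $\rho$. By compactness, the $\rho$ nonzero eigenvalues of the Gram matrices are bounded above and bounded away from zero, uniformly in $t$. This proves (i).

(ii) For peripheral $f$, admissibility gives $\theta_t(|f-\theta_t(f)|^2)=0$. Applying the definition of $E_t$ to real and imaginary parts gives $f(x)=\theta_t(f)$. Hence $\Pi q(x)=\theta_t(\Pi q)=\theta_t(q)$ for all $q$.

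(iii) Suppose $\theta_{t+s}(q^2)=0$. Then $g=P_s(q^2)$ is nonnegative and has zero $\nu_t$-integral. Thus $\theta_t(g^2)=0$, and so $g(x)=0$. Every such $q$ therefore vanishes on the support of the law of $X_s$ under $\mathbb P_x$. ∎

Put $K_t=E_t\cap\{V\le r\}$.

**Lemma 10.** There are constants $r_0,\ell\ge1$ with the following property. If
$$r\ge\max\{r_0,\Delta^{-2/(1-\gamma)}\},\tag{7}$$
then every $K_t$ is nonempty, and for all real $t$ and all $p\in\mathrm{Pol}_n$,
$$p\ge0\text{ on }K_t\quad\Longrightarrow\quad|p|_t\le r\,\theta_t(p),\tag{8}$$
$$x\in K_t,\quad p\ge0\text{ on }K_{t+\Delta}\quad\Longrightarrow\quad|p|_{t+\Delta}\le r^\ell P_\Delta p(x).\tag{9}$$

*Proof.* We use the bound $|q(y)|\le C\|q\|V(y)^k$ for $q\in\mathrm{Pol}_k$.

Elements of $I_t$ vanish $\nu_t$-almost everywhere. Subtracting the nearest one from $p$ and using Lemma 9(i) gives $\|p\|_{L^4(\nu_t)}\le C|p|_t$. Also $\nu_t(E\setminus K_t)\le C/r$. For large $r_0$, it follows that $K_t$ is nonempty, and Lemma 7 gives (8).

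Now let $x\in K_t$, and let $\lambda$ be the law of $X_\Delta$ under $\mathbb P_x$. By Lemma 9(iii), elements of $I_{t+\Delta}$ vanish $\lambda$-almost everywhere. The same argument, together with (2), gives
$$\|p\|_{L^4(\lambda)}\le Cr^n|p|_{t+\Delta}.\tag{10}$$

We next bound $|p|_{t+\Delta}$ by $\|p\|_{L^2(\lambda)}$. By Lemma 9(ii), there is $\alpha>0$ such that, for $q\in\mathrm{Pol}_n$ and $u\ge0$,
$$\big|P_u(q^2)(x)-|q|_{t+u}^2\big|=\big|P_u(1-\Pi)(q^2)(x)\big|\le Ce^{-\alpha u}r^{2n}\|q\|^2.$$
By Lemma 9(iii), the left side is unchanged when an element of $I_{t+u}$ is added to $q$. Lemma 9(i) therefore improves the right side to $C'e^{-\alpha u}r^{2n}|q|_{t+u}^2$, with $C'\ge1$.

Take $s=\alpha^{-1}\log(2C'r^{2n})$, $u=\Delta+s$ and $q=P_{-s}p$. Using (6), this improved estimate, and Lemma 6 in turn, we obtain
$$|p|_{t+\Delta}^2\le|q|_{t+u}^2\le2P_u(q^2)(x)\le C\Delta^{-m}e^{Cs}P_\Delta(p^2)(x).$$
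By (7), $\Delta^{-1}\le r$. So for a constant $m'$,
$$|p|_{t+\Delta}\le Cr^{m'}\|p\|_{L^2(\lambda)}.\tag{11}$$

By (10) and (11), the norm hypothesis of Lemma 7 holds for $\lambda$ with $\Lambda=Cr^{m'+n}$. By (3), (7) and Lemma 9(iii),
$$\lambda(E\setminus K_{t+\Delta})\le C_kr^{-k(1-\gamma)}.$$
Fix $k$ with $k(1-\gamma)>4(m'+n)$. For large $r_0$, Lemma 7 applies to any $p\ge0$ on $K_{t+\Delta}$. Together with (11), it gives $|p|_{t+\Delta}\le Cr^{3m'+2n}P_\Delta p(x)$. Increasing $r_0$ proves (9) with $\ell=3m'+2n+1$. ∎

## 5. Proof of Theorem 1

**Sufficiency in (a).** Fix $r$ satisfying (7). Write $t\sim u$ if $\theta_t=\theta_u$ on $\mathrm{Pol}_n$. This equivalence relation on $\mathbb R$ is translation invariant. Let $\mathcal T$ be the set of classes meeting $\Delta\mathbb Z$. Translation by $\Delta$ permutes $\mathcal T$.

For $p\in\mathrm{Pol}_n$, decompose $\Pi p=\sum_\omega f_\omega$ into peripheral polynomials of degree at most $n$. Then
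$$\theta_t(p)=\sum_\omega e^{i\omega t}\theta(f_\omega).$$
By admissibility, only frequencies with $\omega\Delta\in2\pi\mathbb Q$ contribute. They belong to a finite set independent of $p$, so $\mathcal T$ is finite.

For $T\in\mathcal T$, put
$$D_T=\bigcup_{t\in T}K_t,\qquad N_T(p)=\sup_{t\in T}|p|_t.$$
The set $D_T$ lies in the ball of radius $r$. The function $N_T$ is a finite seminorm on $\mathrm{Pol}_n$, with $N_T(1)=1$. Elements of its kernel vanish on $D_T$. Equivalence of norms on the quotient by this kernel gives
$$|p(y)-p(z)|\le C_Tr^n|y-z|\,N_T(p)\qquad(y,z\in D_T),\tag{12}$$
with $C_T$ independent of $r$.

Set $\varepsilon=\frac12r^{-\ell-1}$ and $\eta_T=\varepsilon/(C_Tr^n)$. Let $S_T$ be a maximal $\eta_T$-separated subset of $D_T$. A volume comparison gives
$$|S_T|\le(1+2r/\eta_T)^d.\tag{13}$$

*Claim. If $t+\Delta\in T$ and $x\in K_t$, then some probability measure on $S_T$ agrees with $\delta_xP_\Delta$ on $\mathrm{Pol}_n$.*

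Let $p\in\mathrm{Pol}_n$ be nonnegative on $S_T$, and put $g=p+\varepsilon N_T(p)$. By (12), $g\ge0$ on $D_T$. By the triangle inequality, $N_T(g)\ge\frac12N_T(p)$. For every $u\in T$, (8) and (9) give
$$|g|_u\le r\,\theta_u(g)=r\,\theta_{t+\Delta}(g)\le r|g|_{t+\Delta}\le r^{\ell+1}P_\Delta g(x).$$
Taking the supremum over $u$ gives $P_\Delta g(x)\ge\varepsilon N_T(p)$. That is, $P_\Delta p(x)\ge0$.

By Farkas' lemma, $\delta_xP_\Delta$ is a nonnegative combination of evaluations at points of $S_T$. Testing on $p=1$ shows that the weights sum to one. This proves the claim.

The claim supplies a row of $Q$ for every point of $\bigcup_TD_T$. Hence every finite set $S$ with
$$\bigcup_TS_T\subseteq S\subseteq\bigcup_TD_T\tag{14}$$
carries an $(n,\Delta)$-rule.

**Necessity in (a).** Let $(S,Q)$ be a $(2n,\Delta)$-rule, and let $f$ be $\Delta$-irrational of degree at most $n$. Then $Qf=e^{i\omega\Delta}f$ on $S$. By Perron–Frobenius theory, the eigenvalues of modulus one of a finite stochastic matrix are roots of unity. So $f=0$ on $S$, and therefore $P_\Delta|f|^2=Q|f|^2=0$ on $S$. Any $x_0\in S$ verifies C$(n,\Delta)$.

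**(b)** There is no nonzero $\Delta$-irrational polynomial of degree at most $n$, for any $\Delta$. Thus C$(n,\Delta)$ always holds, and $\theta$ can be chosen independently of $\Delta$. Moreover $\theta_t$ is constant in $t$ on $\mathrm{Pol}_n$, so $\mathcal T=\{\mathbb R\}$. With $\tau=1$, all constants are uniform in $\Delta\le1$. Taking equality in (7) and using (13) gives
$$|S|\le Cr^{d(n+\ell+2)}\le C\Delta^{-C}.$$

**(c)** Here $\Pi p=\mu(p)$ for every $p$. So $\mu$ is the only phase, and $E_t=E_\infty$ for all $t$. Choose $r$ larger than the values of $V$ on the prescribed finite set, and use (14).

Suppose $\mu(q^2)=0$. Under (H3) and (Rank) in every degree, $q^2$ vanishes at the corresponding nodes, so $q=0$. Under the absolute continuity hypothesis, Lemma 9(iii) shows that the nonempty set $E_\infty$ has positive Lebesgue measure, so again $q=0$. In both cases $E_\infty=E$. ∎

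## 6. Proof of Corollary 2

Suppose all eigenvalues of $B$ have negative real part. Choose a symmetric $\Sigma\ge I$ with $B^\top\Sigma+\Sigma B$ negative definite, and put $V=2+x^\top\Sigma x$. Then $V\ge1+|x|$, and for suitable $b,c>0$,
$$GV=x^\top(B^\top\Sigma+\Sigma B)x+O(1+|x|)\le b-cV.$$

For $j\ge2$ we have $\int|\xi|^jK(x,d\xi)\le C_j(1+|x|)$. This holds for even $j$ by assumption, and for odd $j$ because $|\xi|^j\le|\xi|^{j-1}+|\xi|^{j+1}$. Hence
$$\Gamma_j=\mathbf 1_{\{j=2\}}\nabla V^\top a\nabla V+\int\big(V(x+\xi)-V(x)\big)^jK(x,d\xi)=O\big((1+|x|)^{j+1}\big).$$
Since $(j+1)/2\le3j/4$, condition (1) holds with $\gamma=3/4$.

On polynomials on $\mathbb R^d$, the generator is $Bx\cdot\nabla$ plus an operator that lowers degree. The eigenvalues of $Bx\cdot\nabla$ on homogeneous polynomials of degree $k\ge1$ are sums of $k$ eigenvalues of $B$. So $e^{tG}p$ converges to a constant for every $p$. Restricting to $E$ gives (H2) in every degree.

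For the converse, let $B^\top u=\zeta u$ with $u\in\mathbb C^d\setminus\{0\}$, and put $f(x)=u^\top x$. Then $P_\Delta f=e^{\zeta\Delta}f+\text{const}$. Run the chain of the rule from a stationary distribution $\pi$. The law of total variance and moment matching give
$$\operatorname{Var}_\pi f=|e^{\zeta\Delta}|^2\operatorname{Var}_\pi f+\sum_x\pi(x)\operatorname{Var}_xf(X_\Delta).$$
The last sum is positive, so $\operatorname{Re}\zeta<0$. ∎

## 7. Proof of Theorem 3

We use the Richter–Tchakaloff theorem [BT]: a probability measure on $E$ with finite moments up to degree $n$ agrees on $\mathrm{Pol}_n$ with a finitely supported probability measure on $E$. In this section all functionals are restricted to $\mathrm{Pol}_n$.

Clearly 3 implies 2. If $(S,Q)$ is a rule and $x\in S$, then every $\delta_xP_{k\Delta}$ lies in the compact set $\operatorname{conv}\{\delta_y:y\in S\}$. So does the limit $\mu$. Thus 2 implies 1.

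Assume 1. Let $Z$ be the set of points that have positive weight in some finitely supported probability measure representing $\mu$. Put $\mathcal L=\operatorname{span}\{\delta_z:z\in Z\}$. Averaging finitely many representations gives
$$\mu=\sum_{x\in S}w_x\delta_x,\qquad w_x>0,\qquad\operatorname{span}\{\delta_x:x\in S\}=\mathcal L.$$
We have $\mu=\mu P_t=\sum_xw_x\delta_xP_t$. Replace each $\delta_xP_t$ by a finitely supported representation. This gives another representation of $\mu$, so all its nodes lie in $Z$. Therefore $\delta_xP_t\in\mathcal L$ for all $x\in S$ and $t\ge0$.

The openness argument of [FLP] now applies inside $\mathcal L$. The linear map $v\mapsto\sum_yv_y\delta_y$ from $\mathbb R^S$ onto $\mathcal L$ is open. So the image of the strictly positive vectors is a neighbourhood of $\mu$ in $\mathcal L$. For all large $\Delta$, it contains every $\delta_xP_\Delta$ with $x\in S$. The corresponding vectors sum to one and form the rows of $Q$. This proves 3.

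Finally, let $E$ be closed and $n$ even, and put $U=(1+|x|^2)^{n/2}\in\mathrm{Pol}_n$. Since $P_tU\to\mu(U)$ in $\mathrm{Pol}_n$, there is $T>0$ with $P_TU\le U/2+C$. Also $P_T(U^2)\le C'U^2$, since $P_T$ preserves degree. Choose $\epsilon\in(0,1)$ with $2^{\epsilon-1}(C')^\epsilon<3/4$. Hölder's inequality gives
$$\mathbb E_x\big[U(X_T)^{1+\epsilon}\big]\le\big(U(x)/2+C\big)^{1-\epsilon}\big(C'U(x)^2\big)^\epsilon\le\tfrac34U(x)^{1+\epsilon}+C''.$$
Hence $\sup_k\mathbb E_x[U(X_{kT})^{1+\epsilon}]<\infty$. By tightness and uniform integrability, a subsequence of the laws of $X_{kT}$ converges to a probability measure on $E$ representing $\mu$. The Richter–Tchakaloff theorem gives (H3)$_n$. ∎

## 8. Proof of Theorem 4

For a rule of degree at least three on $E\subseteq\mathbb R$, put $R=\max S$ and $z_k=\mathbb E_R[(R-X_\Delta)^k]$. By moment matching, $z_1,z_2,z_3$ are moments of a nonnegative random variable. Thus
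$$z_1\ge0,\qquad z_2^2\le z_1z_3.\tag{15}$$

**(a)** Statement 1 implies 2 by compactness or by Corollary 2. The generator is triangular in the monomial basis with real diagonal, so 2 implies 3 by Theorem 1(b). Clearly 3 implies 4.

Suppose 1 fails. After a reflection, $E$ is unbounded above, and $a(x)\ge c(1+|x|)^2$ on $[\bar x,\infty)$ for some $c>0$. For any rule, $z_1=(1-e^{-\kappa\Delta})(R-\bar x)\ge0$, so $R\ge\bar x$.

Put $L=1+|R|$. For $j\le3$ and $\Delta\le1$, the polynomial $(P_\Delta-1-\Delta G)x^j$ has degree at most $j$ and coefficients $O(\Delta^2)$. Therefore, uniformly in $R$,
$$z_1=O(\Delta L),\qquad z_2=\Delta a(R)+O(\Delta^2L^2),\qquad z_3=O(\Delta^2L^3).$$
For small $\Delta$, (15) gives $\Delta^2L^4\le C\Delta^3L^4$. This bounds $\Delta$ away from zero, so 4 fails.

For example, $dX=-2X\,dt+\sqrt{1+X^2}\,dW$ has eigenvalues $0,-2,-3,-3,-2$ on $\mathrm{Pol}_4$. It has degree-four rules at all large steps by Theorem 3, and at no sufficiently small step.

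**(b)** On $E=[1,\infty)$, take
$$Gp(x)=(1-x)p'(x)+\frac{p(2x)-p(x)}x.$$
This process follows $\dot x=1-x$ and doubles at rate $1/x\le1$, so it is well defined. Since
$$Gx^k=-kx^k+(k+2^k-1)x^{k-1},$$
it is polynomial and satisfies (H2) in every degree.

Suppose a $(3,\Delta)$-rule exists with $\Delta<\log2$, and start $X$ at $R=\max S$. If there is no jump, then $X_\Delta=y_0:=1+e^{-\Delta}(R-1)$. A jump occurs with positive probability. In that case $X_\Delta\ge2e^{-\Delta}R>R\ge y_0$, because $e^tX_t$ increases between jumps and doubles at each jump.

So $p(y)=(y-y_0)^2(R-y)$ satisfies $P_\Delta p(R)<0$. But $p\ge0$ on $S$, a contradiction.

**(c)** Put $\varrho=e^{-\Delta}$ and $\sigma^2=1-\varrho^2$, so that $X_\Delta\sim N(\varrho x,\sigma^2)$ under $\mathbb P_x$. With $u=(1-\varrho)R$, (15) reads
$$u\ge0,\qquad(u^2+\sigma^2)^2\le u(u^3+3u\sigma^2).$$
Thus $u\ge\sigma$, that is, $R\ge R_*:=\sigma/(1-\varrho)$.

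The polynomial $z(z+3)(z-1)^2$ has standard Gaussian mean $-2$ and is negative only on $(-3,0)$. Hence, for each $x\in S$, the interval $(\varrho x-3\sigma,\varrho x)$ contains a state. Starting at $x_0=R$, choose such states $x_1,x_2,\dots$ successively. Then
$$x_k+3R_*\ge\varrho^k(R+3R_*)\ge4\varrho^kR_*.$$
Whenever $k\Delta<\log(4/3)$, we get $x_k>0$ and hence $x_{k+1}<x_k$. This gives at least $\log(4/3)/\Delta$ distinct states. ∎
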